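\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\SL}{\mathrm{SL}}

\numberwithin{equation}{section}

\begin{document}

\title[Higher correlations of directions and of square roots]{On the higher correlations of directions in the plane and of $\sqrt n$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\RR^{(\nu)}_{\xi,Q}$ be the $\nu$-level correlation of the directions from a point $\xi\in[0,1)^2$ to the lattice points of $[-Q,Q]^2$. We determine its growth at every level $\nu\geq3$. For every $\xi$ we prove
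\[
\RR^{(3)}_{\xi,Q}(\lambda)\geq\big(\tfrac12-o(1)\big)c(\lambda)\log Q,\qquad
\RR^{(\nu)}_{\xi,Q}(\lambda)\gg Q^{\frac{\nu-3}{2}-\eps}\quad(\nu\geq4),
\]
with an explicit $c(\lambda)$, and both bounds are best possible. For a typical $\xi$ the fraction $\frac12$ is replaced by $\frac23$ in both places. For $\nu\ge4$ we obtain an asymptotic formula at every $\xi$ and a limit law when $\xi$ is random. We also find the asymptotic behavior of all the higher correlations of $\sqrt n$ modulo one, $n\le N$ not a square. The $\nu$-level correlation is asymptotic to an explicit constant times $N^{(\nu-3)/4}\log N$.
\end{abstract}

\maketitle

\section{Introduction}

The directions in which the points of $\Z^2$ are seen from a generic point of the plane look random when they are examined in pairs, but not when they are examined in larger groups. Boca and Zaharescu \cite{BZ} proved that their pair correlation density, averaged over the fixed point, is constant. They also proved that at every fixed point the $6$-level correlation exceeds $Q^{1/4-\eps}$, where $Q$ is the size of the square containing the lattice points. Marklof and Str\"ombergsson \cite{MS} later found the limiting distribution of the number of directions in a short arc. El-Baz, Marklof and Vinogradov \cite{EMV1} obtained the pair correlation at individual Diophantine points, and Kim and Marklof \cite{KiM} extended this work to higher dimensions.

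The fractional parts of $\sqrt n$ are governed by the same limiting process, by the work of Elkies and McMullen \cite{EM}. Their pair correlation is Poissonian once the squares are removed \cite{EMV2}. The limiting process has infinite third moment \cite{EMV1}, so in both problems the correlations of level $\nu\geq3$ diverge (see also \cite{RT}). That argument gives no rate. The purpose of this paper is to find the true size of these correlations.

We begin with the definitions. Let $\Box_Q=\Z^2\cap[-Q,Q]^2$ and $N=(2Q+1)^2$. Given $\xi\in[0,1)^2$, let $\theta_{P,P'}\in[0,\pi]$ be the angle $\angle P\xi P'$; if $\xi=0$, the origin is left out of $\Box_Q$. For $\nu\geq3$ and $\lambda=(\lambda_1,\dots,\lambda_{\nu-1})$ with all $\lambda_i>0$, put
\[
\RR^{(\nu)}_{\xi,Q}(\lambda)=\frac1N\,\#\Big\{(P_1,\dots,P_\nu)\in\Box_Q^\nu:\ P_i\text{ distinct},\ \theta_{P_i,P_{i+1}}\leq\frac{2\pi\lambda_i}{N},\ 1\le i<\nu\Big\}.
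\]
The constants in our results are expressed through the continuous decreasing function
\[
\Psi(z)=\vol\big\{s\in[0,1]^\nu:\ z|s_i-s_{i+1}|\leq\lambda_is_is_{i+1},\ 1\le i<\nu\big\},\qquad z\geq0,
\]
which satisfies $\Psi(z)\asymp(1+z)^{1-\nu}$. We set
\[
J_\nu(\lambda)=\int_0^\infty z^{\frac{\nu-3}{2}}\Psi(z)\,dz,\qquad c(\lambda)=\frac{16}{\pi}J_3(\lambda).
\]

Our first result is the sharp form of the divergence theorem of \cite{BZ}.

\begin{thm}\label{T1}
Let $\eps>0$. As $Q\to\infty$ one has, uniformly in $\xi\in[0,1)^2$,
\[
\RR^{(3)}_{\xi,Q}(\lambda)\geq\Big(\frac12-o(1)\Big)c(\lambda)\log Q,\qquad
\RR^{(\nu)}_{\xi,Q}(\lambda)\gg Q^{\frac{\nu-3}{2}-\eps}\quad(\nu\geq4).
\]
If $\xi=(\frac12,y)$ and the number $y$ is badly approximable, then
\[
\RR^{(3)}_{\xi,Q}(\lambda)\sim\frac12\,c(\lambda)\log Q,\qquad
\RR^{(\nu)}_{\xi,Q}(\lambda)\ll_y Q^{\frac{\nu-3}{2}}\quad(\nu\geq4).
\]
\end{thm}

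At level $6$ the best exponent valid for all points is therefore $\frac32$, in place of $\frac14$.

At most points the growth is faster. We write $\|\cdot\|$ for the maximum norm, $|\cdot|$ for the Euclidean norm, $u\wedge u'$ for the determinant of two plane vectors, and $\langle\cdot\rangle$ for the distance to the nearest integer. The point $\xi$ is \emph{badly approximable} if $\langle u\wedge\xi\rangle\gg_\xi\|u\|^{-2}$ for $0\neq u\in\Z^2$. It is \emph{of Roth type} if $\langle u\wedge\xi\rangle\gg_{\xi,\eps}\|u\|^{-2-\eps}$ for every $\eps>0$. Almost all points are of Roth type. By Schmidt's theorem \cite{Sch}, so are the algebraic points $(x,y)$ with $1,x,y$ linearly independent over $\Q$. We fix a disc $\D_0\subset[0,1)^2$, equipped with normalized Lebesgue measure.

\begin{thm}\label{T2}
As $Q\to\infty$, the ratio $\RR^{(3)}_{\xi,Q}(\lambda)/(c(\lambda)\log Q)$

{\rm(i)} tends to $\frac23$ if $\xi$ is badly approximable;

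{\rm(ii)} tends to $\frac23$ in measure on $\D_0$, while its mean over $\D_0$ tends to $1$;

{\rm(iii)} is unbounded for almost every $\xi$.
\end{thm}

From level $4$ on, the correlations are described by a lattice in $\R^3$. For $T\geq1$ let
\[
\Lambda_T=\big\{\big(T^{-1/3}u,\ T^{2/3}(k-u\wedge\xi)\big):\ u\in\Z^2,\ k\in\Z\big\}.
\]
This is the unimodular lattice attached to $\xi$ by Dani's correspondence \cite{Dani}. Let $\Lambda_T^*$ be the subset on which the coordinates of $u$ are coprime. For $v=(w,z)\in\R^2\times\R$ with $w\neq0$, define
\[
\Phi(v)=\frac1{\|w\|^{\nu}}\,\Psi\Big(\frac{2\|w\|\,|z|}{\pi|w|^2}\Big).
\]

\begin{thm}\label{T3}
Let $\nu\geq4$.

{\rm(i)} Uniformly in $\xi\in[0,1)^2$,
\[
\RR^{(\nu)}_{\xi,Q}(\lambda)=\Big(\frac14+O(Q^{-1/7})\Big)\,Q^{\frac{2(\nu-3)}{3}}\sum_{v\in\Lambda_Q^*,\ \|v\|\leq Q^{2/3}}\Phi(v).
\]

{\rm(ii)} If $\xi$ is of Roth type, then $\RR^{(\nu)}_{\xi,Q}(\lambda)=Q^{2(\nu-3)/3+o(1)}$.

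{\rm(iii)} Let $\Lambda$ be a Haar random unimodular lattice in $\R^3$. For each prime $p$ choose, uniformly and independently, a one-dimensional subspace $\ell_p$ of $\Lambda/p\Lambda$. Let $\Lambda^*$ consist of the $v\in\Lambda$ whose reduction modulo $p$ lies outside $\ell_p$ for all $p$. If $\xi$ is random in $\D_0$, then $Q^{-2(\nu-3)/3}\RR^{(\nu)}_{\xi,Q}(\lambda)$ converges in distribution to $\frac14\sum_{v\in\Lambda^*}\Phi(v)$, which is almost surely positive and finite.
\end{thm}

The same method applies to square roots. For an arbitrary positive integer $N$, let $\RR^{(\nu)}_N(\lambda)$ be $\frac1N$ times the number of $\nu$-tuples of distinct non-squares $n_1,\dots,n_\nu\in[1,N]$ such that $\langle\sqrt{n_i}-\sqrt{n_{i+1}}\rangle\leq\lambda_i/N$ for $1\le i<\nu$. Put
\[
g(f)=\prod_{p\mid f}\frac{p-1}{p+1},\qquad G(s)=\sum_{f=1}^\infty\frac{g(f)}{f^s}.
\]

\begin{thm}\label{T4}
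As $N\to\infty$,
\begin{align*}
\RR^{(3)}_N(\lambda)&\sim\frac{6}{\pi^2}\big(2+G(2)\big)J_3(\lambda)\log N,\\
\RR^{(\nu)}_N(\lambda)&\sim\frac{3}{4\pi^2}\,8^{\frac{\nu-1}{2}}\,G(\nu-1)J_\nu(\lambda)\,N^{\frac{\nu-3}{4}}\log N\qquad(\nu\geq4).
\end{align*}
\end{thm}

The idea that lattice points on a line passing close to $\xi$ form large clusters comes from \cite{BZ}; such lines also underlie the tail estimates of \cite{EMV1}. We count the contribution of all lines, and show that the remaining tuples contribute a bounded amount. The lines that contain lattice points correspond to $\Lambda_Q^*$ and not to all of $\Lambda_Q$. This is why a point such as $(\frac12,\sqrt2-1)$, for which $\Lambda_Q$ has a very short vector, can have the smallest correlations. For square roots the lines correspond to binary quadratic forms, and the terms containing $G$ come from the forms of square discriminant.

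The method depends on these clusters. It does not reach the conjectured Poisson spacing of $n^2\alpha$ for Diophantine $\alpha$ \cite{RSZ}, or of $\alpha\sqrt n$ for irrational $\alpha^2$ \cite{EM}.

Sections 2--5 contain the proofs of Theorems \ref{T1}--\ref{T3}, and Section 6 that of Theorem \ref{T4}. Two counting results are proved in the Appendix. Throughout, $Q$ and $N$ are large. Implied constants may depend on $\nu,\lambda,\eps$ and $\D_0$. They depend on $\xi$ only where a Diophantine hypothesis is made.

\section{Counting tuples on a line}

Two lemmas serve for both sequences.

\begin{lem}\label{L21}
A convex plane set of area $A$ which contains three non-collinear lattice points contains at most $2A+2$ lattice points.
\end{lem}

{\sl Proof.} Apply Pick's theorem to the convex hull of its lattice points. \qed

\medskip

For $M\geq1$, $0\leq\sigma\leq1$ and $a,b>0$, consider the region
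\[
\Omega(a,b)=\big\{t\in[0,a]^\nu:\ \sigma|t_i-t_{i+1}|\leq b\lambda_it_it_{i+1}/M^2,\ 1\le i<\nu\big\},
\]
and put $m=\min\{M,1/\sigma\}\geq1$. Notice that
\begin{equation}\label{2.1}
\vol\,\Omega(M,1)=M^\nu\Psi(M\sigma)\asymp Mm^{\nu-1}.
\end{equation}

\begin{lem}\label{L22}
Let $C\geq1$, $t_0\in\R$, and let $\TT\subset\Omega(M+C,1+C/M)$ be a set of $\nu$-tuples of distinct elements of $t_0+\Z$. If $M>2C$, assume that $\TT$ contains every such tuple that lies in $\Omega(M-C,1-C/M)$ and has all its entries larger than $C$. Then
\[
\#\TT=M^\nu\Psi(M\sigma)+O_C(Mm^{\nu-2}).
\]
\end{lem}

{\sl Proof.} We may assume $M>2C$. Let $(a,b)=(M\pm C,1\pm C/M)$. On $\Omega(a,b)$ any two coordinates differ by $O(m)$. Its projections on proper coordinate subspaces therefore have volume $O(Mm^{\nu-2})$. The same bound holds for the number of its points in $(t_0+\Z)^\nu$ having a repeated entry or an entry $\leq C$.

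Davenport's lemma \cite{Dav} states that the number of lattice points in a compact region defined by boundedly many polynomial inequalities of bounded degree equals its volume, with an error bounded by a constant times $1$ plus the largest volume of such a projection. It remains to compare volumes. We have $\Omega(a,b)=b^{-1}\Omega(ab,1)$ and $ab=M+O(1)$, so
\[
\vol\,\Omega(a,b)=\big(1+O(1/M)\big)\big(\vol\,\Omega(M,1)+O(m^{\nu-1})\big)=M^\nu\Psi(M\sigma)+O(m^{\nu-1}).
\]
Since $m\leq M$, the lemma follows. \qed

\medskip

When the lemma is summed over a family of lines, the errors are controlled by H\"older's inequality
\begin{equation}\label{2.2}
\sum Mm^{\nu-2}\leq\Big(\sum Mm^{\nu-1}\Big)^{\frac{\nu-2}{\nu-1}}\Big(\sum M\Big)^{\frac1{\nu-1}}.
\end{equation}

\section{A formula for $\RR^{(\nu)}_{\xi,Q}(\lambda)$}

The function $\Phi$ is homogeneous of degree $-\nu$, and
\begin{equation}\label{3.1}
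\Phi(v)\asymp\|w\|^{-1}\|v\|^{1-\nu}\geq\|v\|^{-\nu}.
\end{equation}
Define
\[
S_Q=\frac14\,Q^{\frac{2(\nu-3)}3}\sum_{v\in\Lambda_Q^*,\ \|v\|\leq Q^{2/3}}\Phi(v).
\]

\begin{prop}\label{P31}
For $\nu\geq3$ one has, uniformly in $\xi$,
\[
\RR^{(\nu)}_{\xi,Q}(\lambda)=S_Q+O\Big(S_Q^{\frac{\nu-2}{\nu-1}}+1\Big).
\]
\end{prop}

{\sl Proof.} Once $P_1$ is chosen, all the points of a tuple counted by $\RR^{(\nu)}_{\xi,Q}$ lie in a fixed sector with vertex $\xi$, radius $O(Q)$ and angle $O(Q^{-2})$. This sector has bounded area. By Lemma \ref{L21}, there are only $O(N)$ tuples that are not collinear.

Consider a collinear tuple. Its line has an equation $u\wedge P=k$, with $u\in\Z^2$ primitive and $k\in\Z$, and $(u,k)$ is unique up to sign. Put $\delta=k-u\wedge\xi$ and $M=Q/\|u\|$. With $u^\perp$ the rotation of $u$ by $\frac\pi2$, the lattice points of the line are
\begin{equation}\label{3.2}
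P=\xi+tu+\frac{\delta}{|u|^2}\,u^\perp,\qquad t\in t_0+\Z,
\end{equation}
for some $t_0$. Computing the cross product and the scalar product of $P-\xi$ and $P'-\xi$, we see that $\theta_{P,P'}\leq2\pi\lambda_i/N$ is equivalent to
\begin{equation}\label{3.3}
|\delta|\,|t-t'|\leq\tan\Big(\frac{2\pi\lambda_i}{N}\Big)\Big(|u|^2tt'+\frac{\delta^2}{|u|^2}\Big).
\end{equation}
The last factor is the scalar product, which is $O(Q^2)$. Hence $|\delta|\,|t-t'|\ll1$, and in particular $\delta\ll1$. Then $\delta^2/|u|^2\ll|\delta|\,|t-t'|$, so this term can be absorbed into the left side of \eqref{3.3} at the cost of a factor $1+O(Q^{-2})$. It follows that $tt'>0$. We fix the sign of $(u,k)$ by requiring that all the parameters $t$ of the tuple be positive.

Since $\tan(2\pi\lambda_i/N)=\frac{\pi\lambda_i}{2Q^2}(1+O(1/Q))$, condition \eqref{3.3} now reads
\[
\sigma|t-t'|\leq\big(1+O(1/Q)\big)\frac{\lambda_itt'}{M^2},\qquad\text{where}\quad\sigma=\frac{2\|u\|^2|\delta|}{\pi|u|^2}.
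\]
By \eqref{3.2}, for a suitable constant $C$ the point $P$ belongs to $\Box_Q$ when $0<t\leq M-C$, and does not when $t>M+C$.

Let $\LL$ be the set of pairs $(u,k)$ with $u$ primitive, $\|u\|\leq Q$ and $|\delta|\leq1$. A pair outside $\LL$ that carries a tuple has $\|u\|\leq2Q$ and $\delta\ll1$, and it carries $O(M)$ tuples. Such pairs contribute $O(N)$, because $\sum_{0<\|u\|\leq2Q}Q/\|u\|\ll Q^2$. For the same reason $\sum_\LL M\ll Q^2$.

Lemma \ref{L22} applies to each pair in $\LL$, and its main term is
\begin{equation}\label{3.4}
M^\nu\Psi(M\sigma)=\Phi(u/Q,\delta)=Q^{2\nu/3}\,\Phi(Q^{-1/3}u,Q^{2/3}\delta).
\end{equation}
The pairs in $\LL$ correspond exactly to the $v\in\Lambda_Q^*$ with $\|v\|\leq Q^{2/3}$. Thus
\[
N\RR^{(\nu)}_{\xi,Q}(\lambda)=4Q^2S_Q+O\Big(N+\sum_\LL Mm^{\nu-2}\Big).
\]
As $m\leq Q$, we may replace $4Q^2$ by $N$ within the same error. The proposition follows from \eqref{2.1} and \eqref{2.2}. \qed

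\section{Estimating the sum $S_Q$ at a fixed point}

Let $\mu_1(T)\leq\mu_2(T)\leq\mu_3(T)$ be the successive minima of $\Lambda_T$, and write $\mu_i=\mu_i(Q)$. By Minkowski's second theorem and reduction theory \cite{Cas}, we have $\mu_1\mu_2\mu_3\asymp1$, and $\Lambda_Q$ has a basis $e_1,e_2,e_3$ with $\|\sum x_ie_i\|\asymp\max_i|x_i|\mu_i$. Clearly $\mu_1\geq Q^{-1/3}$, and so
\begin{equation}\label{4.1}
\mu_2\ll\mu_1^{-1/2}\leq Q^{1/6},\qquad\mu_1\mu_2\ll1,\qquad1\ll\mu_3\ll\mu_1^{-2}\leq Q^{2/3}.
\end{equation}
Let $u_i\in\Z^2$ be the vector $u$ belonging to $e_i$, and put $\Delta=u_1\wedge u_2$. Then
\begin{equation}\label{4.2}
0<|\Delta|\ll Q^{2/3}.
\end{equation}
The upper bound follows from \eqref{4.1}. If $\Delta$ were zero, the lattice $\Z e_1+\Z e_2$ would contain $(0,0,Q^{2/3})$. Its covolume would then be at least $Q^{2/3}Q^{-1/3}$, contrary to \eqref{4.1}.

The first lemma measures the contribution of the plane spanned by $e_1$ and $e_2$.

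\begin{lem}\label{L41}
For $\nu\geq3$ and $\eps>0$ one has $S_Q\gg Q^{\frac{2(\nu-3)}3-\eps}\,\mu_3\,\mu_2^{2-\nu}$.
\end{lem}

{\sl Proof.} We may assume that $\eps$ is small. Put $\eta=\eps/\nu$ and $H=Q^\eta\mu_2/\mu_1$, and consider the vectors $e_2+je_1$ with $1\leq j\leq H$. Their norms are $O(Q^\eta\mu_2)$, which is less than $Q^{2/3}$.

A prime $p$ dividing the vector $u_2+ju_1$ must divide $\Delta$. Since $u_1,u_2,u_3$ generate $\Z^2$, the vectors $u_1$ and $u_2$ are not both divisible by $p$. So $p$ excludes at most one residue class of $j$. By inclusion and exclusion and \eqref{4.2}, the number of our vectors that lie in $\Lambda_Q^*$ is at least
\[
H\prod_{p\mid\Delta}\Big(1-\frac1p\Big)-O\big(2^{\omega(\Delta)}\big)\gg\frac{\mu_2}{\mu_1},
\]
where $\omega$ counts prime divisors. By \eqref{3.1}, each has $\Phi\gg Q^{-\eps}\mu_2^{-\nu}$. We conclude using $\mu_1^{-1}\asymp\mu_2\mu_3$. \qed

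\medskip

When $\nu=3$, the dyadic shells well beyond $\mu_3$ all make nearly the same contribution.

\begin{lem}\label{L42}
Let $\nu=3$ and $0<\eta<1$. The part of $S_Q$ coming from the vectors with $\|w\|>\eta\|v\|$ and $\|v\|>\mu_3\log^2Q$ is
\[
c_\eta\log(Q^{2/3}/\mu_3)+o(\log Q),
\]
uniformly in $\xi$, where $c_\eta\to c(\lambda)$ as $\eta\to0$. In particular
\begin{equation}\label{4.3}
S_Q\geq c(\lambda)\log(Q^{2/3}/\mu_3)-o(\log Q).
\end{equation}
\end{lem}

{\sl Proof.} Apply Proposition \ref{PA1} to the restriction of $\Phi$ to the set $\{1<\|v\|\leq2,\ \|w\|>\eta\|v\|\}$, and sum over dyadic values of $X$. An incomplete shell contributes $O_\eta(1)$. Since $\Phi$ is homogeneous of degree $-3$, we get the stated formula, with
\[
\lim_{\eta\to0}c_\eta=\frac14\cdot\frac6{\pi^2}\cdot\frac1{\log2}\int_{1<\|v\|\leq2}\Phi(v)\,dv.
\]
By homogeneity, the domain of integration may be replaced by $\{1<\|w\|\leq2\}$, which is another fundamental domain for $v\mapsto2v$. Now
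\begin{equation}\label{4.4}
\int_\R\Phi(w,z)\,dz=\pi J_3(\lambda)\frac{|w|^2}{\|w\|^4},\qquad
\int_{1<\|w\|\leq2}\frac{|w|^2}{\|w\|^4}\,dw=\frac{32}{3}\log2,
\end{equation}
so the limit is $\frac{16}\pi J_3(\lambda)$. \qed

\medskip

Upper bounds require some care, because $\Phi$ is singular along the axis $w=0$. Vectors close to this axis are best viewed in a lattice $\Lambda_T$ with $T<Q$. Put
\[
B(T)=\sum_{v\in\Lambda_T^*,\ \|v\|\leq T^{2/3}}\|v\|^{-\nu}.
\]
Suppose that $v$ occurs in $S_Q$ and that $2^{-j-1}<\|w\|/\|v\|\leq2^{-j}$, with $j\geq0$. Then $T=2^{-j}Q\geq1$. The vector $v'=(2^{j/3}w,2^{-2j/3}z)$ belongs to $\Lambda_T^*$, and $\|v'\|=2^{-2j/3}\|v\|\leq T^{2/3}$. By \eqref{3.1} we have $\Phi(v)\ll2^j\|v\|^{-\nu}$. Hence, for every integer $j_0\geq0$,
\begin{equation}\label{4.5}
\sum_{\substack{v\in\Lambda_Q^*,\ \|v\|\leq Q^{2/3}\\ \|w\|\leq2^{-j_0}\|v\|}}\Phi(v)\ll\sum_{j\geq j_0,\ 2^j\leq Q}2^{-j(\frac{2\nu}3-1)}B(2^{-j}Q).
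\end{equation}

\begin{lem}\label{L43}
Let $0\leq a\leq\frac16$. Suppose that, for all $T\geq1$, one has $\mu_3(T)\asymp T^a$ and $\|v\|\gg T^a$ for every $v\in\Lambda_T^*$. Then $S_Q\sim(\frac23-a)c(\lambda)\log Q$ if $\nu=3$, and $S_Q\ll Q^{(2/3-a)(\nu-3)}$ if $\nu\geq4$.
\end{lem}

{\sl Proof.} For $X\gg\mu_3(T)$, the lattice $\Lambda_T$ has $O(X^3)$ vectors of norm at most $X$. Hence $B(T)\ll\log2T$ if $\nu=3$, and $B(T)\ll T^{-a(\nu-3)}$ if $\nu\geq4$. In the second case we use \eqref{4.5} with $j_0=0$. The resulting geometric series converges, since $\frac{2\nu}3-1>\frac{\nu-3}6$.

In the first case let $\eta=2^{-j_0}$. By \eqref{4.5}, the vectors with $\|w\|\leq\eta\|v\|$ contribute $O(\eta\log Q)$. Among the others, those with $\|v\|\leq\mu_3\log^2Q$ contribute $O_\eta(\log\log Q)$. We apply Lemma \ref{L42} to the rest and let $\eta\to0$. \qed

\medskip

{\sl Proof of Theorem \ref{T1}.} By Proposition \ref{P31} it is enough to consider $S_Q$. For $\nu\geq4$, Lemma \ref{L41} and \eqref{4.1} give
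\begin{equation}\label{4.6}
S_Q\gg Q^{\frac{2(\nu-3)}3-\eps}\mu_2^{3-\nu}\gg Q^{\frac{\nu-3}2-\eps}.
\end{equation}
Let $\nu=3$. If $\mu_3\geq Q^{1/6+2\eps}$, then Lemma \ref{L41} gives $S_Q\gg Q^\eps$. Otherwise \eqref{4.3} gives $S_Q\geq(\frac12-2\eps-o(1))c(\lambda)\log Q$. This proves the lower bounds.

Now let $\xi=(\frac12,y)$ with $y$ badly approximable. Let $v\in\Lambda_T$ correspond to $u=(r,s)$ and $k$, so that $\delta=k+\frac s2-ry$. If $r\neq0$, then $|\delta|\geq\frac12\langle2ry\rangle\gg1/|r|$, and $\|v\|^2\geq\|w\|\,|z|\gg T^{1/3}$. If $r=0$ and $\delta\neq0$, then $\|v\|\geq\frac12T^{2/3}$. The remaining vectors are the multiples of $(0,2T^{-1/3},0)$, and none of them lies in $\Lambda_T^*$.

Thus all the vectors of $\Lambda_T^*$ have norm $\gg T^{1/6}$, and $\mu_2(T)\gg T^{1/6}$. Since $\mu_1(T)\geq T^{-1/3}$, we get $\mu_3(T)\asymp T^{1/6}$. Lemma \ref{L43} applies with $a=\frac16$. \qed

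\medskip

{\sl Proof of Theorem \ref{T2}\,{\rm(i)} and Theorem \ref{T3}\,{\rm(i),\,(ii)}.} A nonzero vector of $\Lambda_T$ has norm at least $1$ if $u=0$, and satisfies $\|v\|^3\geq\|u\|^2\langle u\wedge\xi\rangle$ otherwise. For badly approximable $\xi$ all the minima are therefore $\asymp1$, and Lemma \ref{L43} applies with $a=0$.

Theorem \ref{T3}\,(i) follows from Proposition \ref{P31} and \eqref{4.6}, because $\frac{\nu-3}{2(\nu-1)}\geq\frac16$.

If $\xi$ is of Roth type, the inequality above gives $\mu_1(T)\gg T^{-\eps}$, since $\|v\|\leq1$ forces $\|u\|\leq T^{1/3}$. For $\nu\geq4$ we have $B(T)\ll\mu_1(T)^{-\nu}$, so \eqref{4.5} yields the upper bound in Theorem \ref{T3}\,(ii). The lower bound follows from the first inequality in \eqref{4.6} and $\mu_2\ll\mu_1^{-1/2}$. \qed

\section{Averaging over the fixed point}

Let $\Prob$ and $\E$ denote probability and mean value for $\xi\in\D_0$. If $u\neq0$, the random variable $u\wedge\xi$ has a unimodal density bounded by $O(1/\|u\|)$. Its reduction modulo one therefore has density $1+O(1/\|u\|)$, and for $F\geq0$
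\begin{equation}\label{5.1}
\E\sum_{k\in\Z}F(k-u\wedge\xi)=\big(1+O(1/\|u\|)\big)\int_\R F.
\end{equation}
By \eqref{3.1}, the integral of $\Phi(w,z)$ over the $z$ with $\|(w,z)\|\geq\theta$ is $O(\|w\|^{-1}\max\{\theta,\|w\|\}^{2-\nu})$. Summing \eqref{5.1} over $u$, we obtain the following bounds for $0<\theta<1$, $0<\eta\leq1$ and $L,L'\geq1$. In the last three, $v$ runs over the vectors of $\Lambda_Q$ with $u\neq0$:
\begin{gather}
\Prob(\mu_1\leq\theta)\ll\theta^3,\qquad
\E\sum_{\|w\|\leq\eta,\ \|v\|\geq\theta}\Phi(v)\ll\eta\,\theta^{2-\nu},\label{5.2}\\
\E\sum_{\|v\|>L}\Phi(v)\ll L^{3-\nu}\quad(\nu\geq4),\qquad
\E\sum_{p>L'}\#\{v:\ \|v\|\leq L,\ p\mid u\}\ll\frac{L^3}{L'}.\label{5.3}
\end{gather}

\medskip

{\sl Proof of Theorem \ref{T2}\,{\rm(ii),\,(iii)}.} By \eqref{3.4}, \eqref{4.4} and \eqref{5.1}, the mean contribution to $S_Q$ of a primitive vector $u$ with $\|u\|\leq Q$ is
\[
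\frac{\pi J_3(\lambda)}4\cdot\frac{|u|^2}{\|u\|^4}\Big(1+O\Big(\frac1{\|u\|}+\frac{\|u\|}Q\Big)\Big).
\]
By M\"obius inversion and \eqref{4.4}, the part of $S_Q$ with $U\leq\|u\|\leq Q$ has mean $c(\lambda)\log(Q/U)+O(1)$ for $1\leq U\leq Q$. Taking $U=1$ gives the statement on the mean, since the error in Proposition \ref{P31} has mean $O(\sqrt{\log Q})$.

Next write $S_Q=S'+S''$, where $S'$ is the part with $\|u\|\geq Q^{1/3}$. By \eqref{5.2} with $\eta=1$, and by \eqref{4.1}, both $S''$ and $\mu_3$ are bounded in probability. Put $X_Q=S'/(c(\lambda)\log Q)\geq0$. It follows from \eqref{4.3} that $\Prob(X_Q<\frac23-\eps)\to0$ for every $\eps>0$. Since $\E X_Q\to\frac23$, this forces $\E|X_Q-\frac23|\to0$, and (ii) follows.

For (iii), put $\psi(u)=(\|u\|^2\log\|u\|\log\log\|u\|)^{-1}$ for large $u$. As $u$ runs over the primitive vectors up to sign, the events $\langle u\wedge\xi\rangle\leq\psi(u)$ are pairwise independent on $[0,1)^2$, and their measures have infinite sum. By the Borel--Cantelli lemma, almost every $\xi$ belongs to infinitely many of them. For such a $u$ take $Q=[\|u\|/\psi(u)]$. The corresponding line has $M\asymp m\asymp1/\psi(u)$, so
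\[
S_Q\gg Q^{-2}\psi(u)^{-3}\gg\log Q\log\log Q.\qed
\]

\medskip

{\sl Proof of Theorem \ref{T3}\,{\rm(iii)}.} Fix $\eta$, $L$ and $L'$. Let $\Gamma$ be the subgroup of $\SL_3(\Z)$ that preserves the line spanned by $(0,0,1)$ modulo each prime $p\leq L'$. As $\SL_3(\Z)$ acts transitively on families of such lines, $\SL_3(\R)/\Gamma$ is the space of unimodular lattices equipped with lines $\ell_p$, $p\leq L'$. Its Haar probability measure is the law described in the theorem.

We equip $\Lambda_Q$ with the lines $\ell_p=\{u\equiv0\bmod p\}$. It is then the point $a_Qn(\xi)\Gamma$, where
\[
a_Q=\mathrm{diag}(Q^{-1/3},Q^{-1/3},Q^{2/3}),\qquad n(\xi)(u,k)=(u,k-u\wedge\xi).
\]
The matrices $n(\xi)$ form the expanding horospherical subgroup of $a_Q$. We use the equidistribution of expanding horospheres (\cite{KlM}, \cite[\S5]{MS}): for any lattice $\Gamma$ in $\SL_3(\R)$ and any absolutely continuous law of $\xi$, the law of $a_Qn(\xi)\Gamma$ tends weakly to Haar measure.

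Consider the sum of $\Phi(v)$ over the lattice vectors with $\|w\|>\eta$ and $\|v\|\leq L$ that avoid $\ell_p$ for all $p\leq L'$. This is an almost everywhere continuous function on $\SL_3(\R)/\Gamma$. Hence the truncated sums converge in distribution.

By \eqref{5.2} and \eqref{5.3}, outside an event of probability $O(\theta^3+L^3/L')$, the difference between the truncated sum and the sum in Theorem \ref{T3}\,(i) is bounded by a random variable of mean $O(\eta\theta^{2-\nu}+L^{3-\nu})$. These quantities can be made arbitrarily small by choosing $\theta$, $\eta$, $L$ and $L'$ in this order.

The same bounds hold for $\Lambda$. This follows from Siegel's formula $\E\sum_{0\neq v\in\Lambda}F(v)=\int F$, together with the fact that a vector outside $p\Lambda$ reduces into $\ell_p$ with probability $1/(p^2+p+1)$. We obtain the convergence, and the finiteness of the limit. Finally, given $\Lambda$ and the $\ell_p$ with $p\leq L'$, there is a primitive vector avoiding these lines. It avoids all the others with probability $1-O(1/L')$. So $\Lambda^*$ is almost surely nonempty. \qed

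\section{On the correlations of $\sqrt n$}

In this section we prove Theorem \ref{T4}. Put $K=\sqrt N$ and
\[
\rho_D(q)=\#\{b\bmod2q:\ \gcd(b,q)=1,\ b^2\equiv D\ (\mathrm{mod}\ 4q)\}.
\]
The role of $S_Q$ is played by
\[
\Sigma_N=\frac1N\sum_{q\leq K}\ \sum_{0<|D|\leq8q}\rho_D(q)\Big(\frac Kq\Big)^\nu\Psi\Big(\frac{K|D|}{8q^2}\Big).
\]

\begin{prop}\label{P61}
For $\nu\geq3$ one has $\RR^{(\nu)}_N(\lambda)=\Sigma_N+O\big(\Sigma_N^{(\nu-2)/(\nu-1)}+1\big)$.
\end{prop}

{\sl Proof.} Consider a tuple counted by $\RR^{(\nu)}_N$. Let $x$ be the fractional part of $\sqrt{n_1}$, and write $\sqrt{n_i}=h_i+x+O(1/N)$ with $h_i\in\Z$. The lattice points $(h_i,n_i-h_i^2)$ are distinct and lie in the parallelogram
\[
0\leq h\leq K+1,\qquad j=2xh+x^2+O(1/K),
\]
which has bounded area and depends only on $n_1$. By Lemma \ref{L21}, they are collinear for all but $O(N)$ tuples.

Suppose that they are collinear. The $h_i$ are distinct, so the line has an equation $qj=bh+c$ in integers, with $1\leq q\leq K+1$ and $\gcd(b,q)=1$. Since $q\mid h_1-h_2$, its slope is $b/q=2x+O(1/(Kq))$. Put
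\[
D=b^2-4qc,\qquad\kappa=\frac D{4q^2},\qquad k_i=h_i+\frac b{2q},\qquad\sigma=\frac{|D|}{8q}=\frac{q|\kappa|}2,\qquad M=\frac Kq.
\]
Then $n_i=k_i^2-\kappa$ and $k_i=\sqrt{n_i}+O(1/(Kq))$. Hence $k_i>0$ and $\sigma\ll1$. Also $D\neq0$: otherwise $q=1$, $b$ is even, and $n_i$ is a square.

Conversely, fix a triple $(q,b\bmod2q,D)$ with $\gcd(b,q)=1$, $b^2\equiv D\pmod{4q}$ and $0<\sigma\ll1$. The numbers $k\in\frac b{2q}+\Z$ for which $k^2-\kappa$ is an integer form a progression $k=qt$, $t\in t_0+\Z$. Let $\TT$ be the set of tuples of distinct positive $t_i\in t_0+\Z$ such that the integers $n_i=k_i^2-\kappa$ are non-squares in $[1,N]$ and
\begin{equation}\label{6.1}
\big|(\sqrt{n_i}-k_i)-(\sqrt{n_{i+1}}-k_{i+1})\big|\leq\lambda_i/N,\qquad1\le i<\nu.
\end{equation}
For such a tuple, $k_i-h_i$ is a constant $\beta$, and $n_i-h_i^2=2\beta h_i+\beta^2-\kappa$. So the tuple is collinear and determines the triple. Each collinear tuple is thus counted in exactly one set $\TT$.

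We check the hypotheses of Lemma \ref{L22}. For two consecutive entries write $r=\sqrt n$ and $r'=\sqrt{n'}$. From $k^2-r^2=k'^2-r'^2=\kappa$ we get
\begin{equation}\label{6.2}
(r-k)-(r'-k')=\frac{\kappa(k-k')}{r+r'}\Big(\frac1{k+r}+\frac1{k'+r'}\Big).
\end{equation}
Since $\kappa\ll1$, the absolute value of this is $\asymp\sigma|t-t'|/(rr')$. So \eqref{6.1} implies $\sigma|t-t'|\ll1$ and $r,r'\gg K\sigma$. Then $|\kappa|/r^2\ll1/(q\sigma K^2)\ll K^{-2}$. By \eqref{6.2}, condition \eqref{6.1} becomes
\begin{equation}\label{6.3}
\sigma|t-t'|\leq\big(1+O(K^{-2})\big)\lambda_itt'/M^2.
\end{equation}

In the other direction, suppose that distinct $t,t'\in(C,M-C]$ satisfy $\sigma|t-t'|\leq\lambda_itt'/M^2$, with $C$ a large constant. Then $k\gg K\sigma$, so again $|\kappa|/k^2\ll K^{-2}$. Hence $1\leq n\leq N$, and \eqref{6.1} takes the form \eqref{6.3}. Moreover $n$ is not a square. Indeed, if $r$ were an integer, then $2q(k-r)$ would be a nonzero integer. This would give $|\kappa|\geq k/(2q)$, that is $\sigma\geq k/4$, contrary to $k\gg K\sigma$.

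Lemma \ref{L22} therefore applies when $q\leq K$ and $|D|\leq8q$, and its main terms add up to $N\Sigma_N$. The other triples carry $O(M)$ tuples each. For each $q$ there are $O(q)$ triples, so $\sum M\ll N$. We conclude by \eqref{2.1} and \eqref{2.2}. \qed

\medskip

{\sl Proof of Theorem \ref{T4}.} Only the discriminants $D\equiv0,1\pmod4$ contribute to $\Sigma_N$. Put $Y=Y_D=\sqrt{K|D|/8}$ and $W(t)=t^{-\nu}\Psi(t^{-2})$. Then
\[
\Sigma_N=K^{\frac{\nu-3}2}\sum_{0<|D|\leq8K}\Big(\frac8{|D|}\Big)^{\frac{\nu-1}2}I_D,\qquad
I_D=\frac1Y\sum_{|D|/8\leq q\leq K}\rho_D(q)W\Big(\frac qY\Big).
\]
We have $\int_0^\infty W=\frac12J_\nu(\lambda)$. As $W$ is a product of two monotone functions, its supremum and its variation on $[T,2T]$ are $O(\min\{T^{\nu-2},T^{-\nu}\})$. In $I_D$ the ratio $q/Y$ runs from $\sqrt{|D|/(8K)}$ to the reciprocal of this number.

Suppose that $D$ is not a square. Partial summation and Proposition \ref{PA2}\,(i) give
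\[
I_D=c_D\Big(\frac12J_\nu(\lambda)+O\Big(\frac{|D|}K\Big)\Big)+O(K^{-1/6+\eps}).
\]
By Proposition \ref{PA2}\,(ii), these $D$ contribute $O(K^{(\nu-3)/2})$ to $\Sigma_N$ if $\nu\geq4$. If $\nu=3$ they contribute
\begin{equation}\label{6.4}
4J_3(\lambda)\sum_{|D|\leq8K}\frac{c_D}{|D|}+O(1)\sim\frac{24}{\pi^2}J_3(\lambda)\log K.
\end{equation}

Suppose now that $D=f^2$. Proposition \ref{PA2}\,(iii) gives $I_D\ll\log K$ uniformly in $f$. For fixed $f$ it gives
\[
I_D\sim\frac6{\pi^2}\,g(f)\cdot\frac12J_\nu(\lambda)\log Y\sim\frac3{2\pi^2}\,g(f)J_\nu(\lambda)\log K.
\]
By dominated convergence, the contribution of the squares is asymptotic to
\begin{equation}\label{6.5}
\frac3{2\pi^2}\,8^{\frac{\nu-1}2}\,G(\nu-1)J_\nu(\lambda)K^{\frac{\nu-3}2}\log K.
\end{equation}
The theorem follows from \eqref{6.4}, \eqref{6.5} and Proposition \ref{P61}. \qed

\section{Appendix}

The first result is a version of Ekedahl's sieve \cite{Ek} which is uniform in the lattice. We keep the notation of Section 4.

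\begin{prop}\label{PA1}
Let $F$ be a Riemann integrable function of compact support on $\R^3$. As $Q\to\infty$ one has, uniformly in $\xi$ and in $\mu_3\log^2Q\leq X\leq Q$,
\[
\frac1{X^3}\sum_{v\in\Lambda_Q^*}F\Big(\frac vX\Big)=\frac6{\pi^2}\int_{\R^3}F+o(1).
\]
\end{prop}

{\sl Proof.} Fix $L$, and let $\Pi$ be the product of the primes $p\leq L$. The vectors $v\in\Lambda_Q$ for which no such prime divides $u$ form a union of cosets of $\Pi\Lambda_Q$, of density $\prod_{p\leq L}(1-p^{-2})$. The lattice $\Pi\Lambda_Q$ has a fundamental domain of diameter $O(\Pi\mu_3)=o(X)$, so the sum over these vectors is a Riemann sum. It remains to show that
\begin{equation}\label{7.1}
\#\{v\in\Lambda_Q:\ \|v\|\ll X,\ p\mid u\text{ for some }p>L\}\ll X^3\Big(\frac1L+\frac1{\log Q}\Big).
\end{equation}

Write $v=\sum x_ie_i$ and $X_i=X/\mu_i$. Then $x_i\ll X_i$, $X_1\geq X_2\geq X_3\geq\log^2Q$, and $X_1X_2X_3\asymp X^3$. The condition $p\mid u$ confines $(x_1,x_2,x_3)$ to a line modulo $p$, on which one coordinate determines the other two. It is therefore satisfied by $O(X^3(1/p+1/X_3)^2)$ vectors. This bound suffices for the primes $L<p\leq X_3$, and for the $O(\log Q)$ primes $p>X_3$ that divide the vector $u_1$.

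For the other primes, fix $x_2,x_3$ and consider the integer
\[
A=u_1\wedge u=x_2\Delta+x_3(u_1\wedge u_3)\ll Q^{O(1)}.
\]
By \eqref{4.2}, the equation $A=0$ determines $x_2$ from $x_3$, so it accounts for $O(X^3/X_2)$ vectors. If $A\neq0$, then $p$ is one of its $O(\log Q)$ prime divisors. Since $p\nmid u_1$, the coordinate $x_1$ lies in a single class modulo $p$, and takes $O(X_1/X_3)$ values. This gives $O(X^3\log Q/X_3)$ vectors and proves \eqref{7.1}. \qed

\medskip

The second result collects mean values of $\rho_D$. Here $D\equiv0,1\pmod4$.

\begin{prop}\label{PA2}
{\rm(i)} If $D$ is not a square, there is a number $0\leq c_D\ll|D|^\eps$ such that, for $X>0$,
\[
\sum_{q\leq X}\rho_D(q)=c_DX+O\big(X^{2/3}|D|^{1/6+\eps}\big).
\]

{\rm(ii)} The sum of $c_D$ over the non-square $D$ with $|D|\leq X$ is asymptotic to $\frac6{\pi^2}X$.

{\rm(iii)} If $D=f^2\neq0$, then $\sum_{q\leq X}\rho_D(q)$ is $O(X\log2X)$ uniformly in $f$ and $X\geq1$, and is asymptotic to $\frac6{\pi^2}g(f)X\log X$ for fixed $f$.
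\end{prop}

{\sl Proof.} Let $\chi=(\frac D\cdot)$ be the Kronecker symbol and $\chi_0$ the principal character modulo $|D|$. When $b^2\equiv D\pmod{4q}$, the conditions $\gcd(b,q)=1$ and $\gcd(D,q)=1$ are equivalent. Counting square roots modulo prime powers gives the classical formula
\[
\rho_D(q)=\chi_0(q)\prod_{p\mid q}\big(1+\chi(p)\big)=\sum_{de=q}\chi_0(d)\,\mu^2(e)\chi(e),
\]
where $\mu$ is the M\"obius function.

(i) From $\mu^2(e)=\sum_{l^2\mid e}\mu(l)$ and the P\'olya--Vinogradov inequality we get
\[
\sum_{e\leq Z}\mu^2(e)\chi(e)\ll\sum_{l\geq1}\min\{Z/l^2,\ |D|^{1/2}\log|D|\}\ll Z^{1/2}|D|^{1/4+\eps}.
\]
So the series $c_D=\frac{\varphi(|D|)}{|D|}\sum_e\mu^2(e)\chi(e)/e$ converges and is $O(|D|^\eps)$. If $X\leq|D|^{1/2}$, the claimed estimate follows from $\rho_D(q)\leq2^{\omega(q)}$.

Otherwise put $Z=X^{2/3}|D|^{1/6}\leq X$. For $e\leq Z$ we sum over $d$ first, using $\sum_{d\leq y}\chi_0(d)=y\varphi(|D|)/|D|+O(|D|^\eps)$. For $e>Z$ we have $d\leq X/Z$, and we sum over $e$ first. The result is
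\[
c_DX+O\big(Z|D|^\eps+XZ^{-1/2}|D|^{1/4+\eps}\big),
\]
as required. Letting $X\to\infty$ shows that $c_D\geq0$.

(ii) There are $2\varphi(q)$ classes $b\bmod2q$ prime to $q$, and each fixes $D$ modulo $4q$. With $Z=X^{3/4}$ this gives
\[
\sum_{q\leq Z}\sum_{|D|\leq X}\rho_D(q)=\sum_{q\leq Z}\Big(X\frac{\varphi(q)}q+O(q)\Big)\sim\frac6{\pi^2}XZ.
\]
The square values of $D$ contribute $O(X^{1/2}Z\log Z)$. By (i), the others contribute $Z\sum c_D+O(X^{5/3+\eps})$. Both errors are $o(XZ)$.

(iii) In this case $\rho_D(q)=2^{\omega(q)}$ if $\gcd(q,f)=1$, and $\rho_D(q)=0$ otherwise. This gives the uniform bound. The generating Dirichlet series is
\[
\zeta(s)^2H(s),\qquad H(s)=\frac1{\zeta(2s)}\prod_{p\mid f}\frac{1-p^{-s}}{1+p^{-s}}.
\]
The series $H$ converges absolutely for $\mathrm{Re}\,s>\frac12$, and $H(1)=\frac6{\pi^2}g(f)$. The asymptotic formula follows by convolution from that for the divisor function. \qed

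\begin{thebibliography}{99}

\bibitem{BZ} F. P. Boca, A. Zaharescu, \emph{On the correlations of directions in the Euclidean plane}, Trans. Amer. Math. Soc. 358 (2006), 1797--1825.

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985), 55--89.

\bibitem{Dav} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. 26 (1951), 179--183; corrigendum, 39 (1964), 580.

\bibitem{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem{EMV1} D. El-Baz, J. Marklof, I. Vinogradov, \emph{The distribution of directions in an affine lattice: two-point correlations and mixed moments}, Int. Math. Res. Not. (2015), 1371--1400.

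\bibitem{EMV2} D. El-Baz, J. Marklof, I. Vinogradov, \emph{The two-point correlation function of the fractional parts of $\sqrt n$ is Poisson}, Proc. Amer. Math. Soc. 143 (2015), 2815--2828.

\bibitem{EM} N. D. Elkies, C. T. McMullen, \emph{Gaps in $\sqrt n$ mod $1$ and ergodic theory}, Duke Math. J. 123 (2004), 95--139.

\bibitem{KiM} W. Kim, J. Marklof, \emph{Poissonian pair correlation for directions in multi-dimensional affine lattices, and escape of mass estimates for embedded horospheres}, arXiv:2302.13308.

\bibitem{KlM} D. Y. Kleinbock, G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141--172.

\bibitem{MS} J. Marklof, A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010), 1949--2033.

\bibitem{RT} M. Radziwi\l\l, N. Technau, \emph{Gap distribution of $\sqrt n\pmod 1$ and the circle method}, arXiv:2403.16493.

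\bibitem{RSZ} Z. Rudnick, P. Sarnak, A. Zaharescu, \emph{The distribution of spacings between the fractional parts of $n^2\alpha$}, Invent. Math. 145 (2001), 37--57.

\bibitem{Sch} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.

\end{thebibliography}

\end{document}
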